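# One-Electron Spectral Function of the Dilute Attractive Hubbard Model at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-electron spectral function of the attractive Hubbard model on the square lattice to first order in the density $n$, for every $U<0$. The remainder is proved to be $O(n^2)$ in the ground state and is also controlled at low temperature. The spectrum consists of a free branch, an inverted hole branch and a term given by the three-body problem. We prove that this problem has no state below the pair-plus-electron threshold, at any coupling and any total momentum. To first order in $n$ the gap therefore equals the pair binding energy exactly. For generic coupling, the $\eta$-resonance produces no sharp branch at this order.

## (a) Introduction

Lattice electrons with an on-site attraction give the standard description of the crossover from BCS pairing to a gas of tightly bound pairs [1]. On the square lattice two electrons bind for any $U<0$, with a binding energy $E_b$. At intermediate coupling neither $U/t$ nor $t/U$ is small, and the density is the only available expansion parameter.

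Kagan, Frésard, Capezzali and Beck [2] treated this regime by iterating the T-matrix equations. They found a gap and three branches: a fermionic one, an inverted one due to bound pairs, and a weak one due to the $\eta$-resonance. Numerical T-matrix solutions related the weight of the inverted branch to the pair wave function [3]. For continuum gases, virial and diagrammatic expansions give the same branch and also bring in the three-body problem [4–6]. None of these calculations bounds the neglected terms.

Two rigorous results are close to ours. Goto [7] proved that the energy per electron is never below half the two-body energy. Grover [8] proved a strict one-electron gap at strong coupling. At low density his condition is $|U|\gtrsim18t$, and his bound on the gap edge is $(E_b^2/4-32t^2)^{1/2}$. Neither result gives the positions or weights of the branches.

The position of the gap edge depends on a few-body question. If an added electron could bind to a pair, the resulting trimer would give weight of order $n$ inside the gap. Mattis and Rudin [9] reported that on-site attraction forms no fermionic trimer. This is not a general consequence of the Pauli principle, since trimers exist for unequal hoppings and on the sawtooth lattice [10]. Critical mass ratios have been obtained on the square lattice at strong coupling [11], and absence of trimers has been studied rigorously in the three-dimensional continuum [12]. We know of no proof on the square lattice that covers all couplings and momenta.

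Our aim is to settle both the many-body and the three-body question. We first show that a dilute equilibrium state looks locally like a single pair at rest. This gives the Green's function with an error bound (Theorem 1). We then exclude trimers (Theorem 2) and read off the spectrum.

## (b) Theoretical framework

We set $t=1$ and $u=-U>0$, and consider on $\mathbb Z^2$

$$H=\sum_{k,\sigma}\varepsilon_k c^\dagger_{k\sigma}c_{k\sigma}-u\sum_x\Delta_x^\dagger\Delta_x,\qquad \Delta_x=c_{x\downarrow}c_{x\uparrow}.$$

Here $\varepsilon_k=4(1-\gamma_k)$ and $\gamma_k=\frac12(\cos k_1+\cos k_2)$. Momentum integrals are normalized to one, and $C$ denotes constants depending only on $u$.

The binding energy is fixed by

$$u\int g_k\,dk=1,\qquad g_k=\frac1{2\xi_k},\qquad \xi_k=\varepsilon_k+\frac{E_b}2 .\tag{1}$$

We also regard $g$ as a convolution operator, whose kernel decays exponentially. The normalized pair wave function is $\varphi_k=\sqrt Z\,u g_k$, where $Z=\varphi(0)^2\in(0,1)$. With $K=H+\frac12E_bN$, the pair at rest

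$$\Phi=\sum_{x,y}\varphi(x-y)\,c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle$$

satisfies $K\Phi=0$. At zero total momentum the two-body operator $K$ equals $2\xi-u|0\rangle\langle0|$. Its eigenvalue $0$ is simple, and the rest of its spectrum lies in $[E_b,\infty)$.

By an equilibrium state $\langle\cdot\rangle$ we mean any limit of grand canonical Gibbs states on growing tori, with limiting temperature $T\ge0$ and chemical potential $\mu$. It is invariant under translations, inversion, spin flip and the dynamics $\tau_t(A)=e^{iKt}Ae^{-iKt}$. Its density $n$ is assumed small, and we put

$$\theta=n+T\ln(2e/n).$$

The spectral function is the probability measure $A_k$ defined by

$$\sum_xe^{-ikx}\langle\{\tau_t(c_{x\uparrow}),c^\dagger_{0\uparrow}\}\rangle=\int e^{-i\omega t}A_k(d\omega).$$

Frequencies are thus measured from $-E_b/2$, which will turn out to differ from $\mu$ by $O(\theta)$.

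We use the Lieb–Robinson bound [13] in the following form. Let $A$ be supported in $\Lambda_L=[-L,L]^2$, and let $\tau^{L'}_t$ be the dynamics restricted to $\Lambda_{L'}$, with $L'\ge L$. Then

$$\|\tau_t^{L'+1}(A)-\tau_t^{L'}(A)\|\le CL^2\|A\|\,e^{C|t|-(L'-L)}.\tag{2}$$

### The energy above the pair threshold

Let $w$ be the expectation of $K$ per site, and write $\|A\|_*=\langle A^\dagger A\rangle^{1/2}$. For real $f$ let $c_\sigma(f)=\sum_yf(y)c_{y\sigma}$. With $f_s=e^{-sg}\delta_x$, define

$$T_{s\uparrow}=c_\uparrow(f_s)-u\,c^\dagger_\downarrow(gf_s)\Delta_x,\qquad T_{s\downarrow}=c_\downarrow(f_s)+u\,c^\dagger_\uparrow(gf_s)\Delta_x .$$

Then

$$w=\sum_\sigma\int_0^\infty\Big(\|T_{s\sigma}\|_*^2+u^2\|c_\sigma(gf_s)\Delta_x\|_*^2\Big)ds .\tag{3}$$

To check this, expand the squares.

- The one-body terms give the kinetic part of $K$, because $\int_0^\infty e^{-2sg}ds=\xi$.
- The cross terms give $-2u\langle\Delta_x^\dagger\Delta_x\rangle$, because $\Delta_x=-\int_0^\infty\partial_s[c_\downarrow(f_s)c_\uparrow(f_s)]\,ds$.
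- The remaining terms give $+u\langle\Delta_x^\dagger\Delta_x\rangle$, by the anticommutation relations and $\int_0^\infty\|gf_s\|^2ds=1/(2u)$.

Equation (3) is a local form of Goto's bound $w\ge0$.

For an upper bound, consider the BCS state $\prod_k(1+\lambda g_kc^\dagger_{k\uparrow}c^\dagger_{-k\downarrow})|0\rangle$ with small $\lambda$. Its density $n'$ is of order $\lambda^2$. By (1), its value of $K$ per site is at most $\lambda^2/u-u(\lambda/u-O(\lambda^3))^2\le Cn'^2$.

The entropy per site of any state of density $n$ is at most $n\ln(2e/n)$. With $\mu'=\mu+E_b/2$, the Gibbs variational principle therefore gives

$$w-\mu'n-Tn\ln(2e/n)\le Cn'^2-\mu'n'.$$

Taking $n'=n$, $0$ and $2n$ in turn, we obtain

$$0\le w\le Cn\theta,\qquad |\mu+E_b/2|\le C\theta .\tag{4}$$

### Local structure of the state

Put $b=\Delta_0/\sqrt Z$. For $i=(x,\sigma)$, let $d_i^\dagger$ be the one-electron creation operator with $d_i^\dagger|0\rangle=c_i\Phi$.

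**Lemma 1.** *If $x$ and the sites of $i,j,l$ lie in $\Lambda_L$, each of the operators*

$$\Delta_x-\Delta_0,\quad c_ib,\quad d_ib,\quad c_i-d_i^\dagger b,\quad c_jc_i-\langle0|c_jc_i|\Phi\rangle\,b,\quad c_lc_jc_i$$

*has seminorm $\|\cdot\|_*$ at most $CL\sqrt w$.*

*Proof.* Write $A\approx A'$ if $\|A-A'\|_*\le C\sqrt w$. This relation survives multiplication on the left by bounded operators. In particular, if two bounded operators are $\approx0$, so is their commutator.

Let $a=1/E_b=\max g$, and put $v_x=(g+a)^{-1}\delta_x$ and $v'_x=(g+2a)^{-1}\delta_x$. Integrate the operators in (3) against $e^{-as}$ and $e^{-2as}$, and use $c_{x\sigma}\Delta_x=0$. For $f=v_x,v_x'$ and their linear combinations, this gives

$$c_\uparrow(f)\approx u\,c_\downarrow^\dagger(gf)\Delta_x,\qquad c_\downarrow(f)\approx-u\,c_\uparrow^\dagger(gf)\Delta_x,\qquad c_\sigma(f)\Delta_x\approx c_\sigma(gf)\Delta_x\approx0 .\tag{5}$$

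Let $y$ be a neighbour of $x$, and write $(f,f')_g=\sum f\,(gf')$. Let $\pi$ be the probability measure proportional to $g(g+a)^{-2}dk$. Both its density and $r=(g+a)/(g+2a)$ increase strictly with $\gamma$. Hence $\pi(\gamma)>0$ and $\pi(r\gamma)>\pi(r)\pi(\gamma)$. The vector $z_x=v'_x-[\pi(r\gamma)/\pi(\gamma)]\,v_x$ therefore satisfies

$$(z_x,v_y)_g=0,\qquad (z_x,v_x)_g\ne0,\qquad (v_x,v_y)_g>0 .$$

By (5) we have $c_\uparrow(z_x)c_\uparrow(v_x)\approx0$ and $O_y:=c_\uparrow^\dagger(gv_y)c_\downarrow(v_y)\approx0$. Moreover $[c_\uparrow(f),O_y]=(f,v_y)_g\,c_\downarrow(v_y)$ and $[c_\downarrow(f),O_y]=0$.

Commuting $c_\uparrow(z_x)c_\uparrow(v_x)$ with $O_y$ gives $c_\uparrow(z_x)c_\downarrow(v_y)\approx0$. Commuting this with $O_x$ gives $c_\downarrow(v_x)c_\downarrow(v_y)\approx0$. Now substitute (5) for $c_\downarrow(v_y)$ and multiply on the left by $c_\uparrow(gv_y)$. The result is $c_\downarrow(v_x)\Delta_y\approx0$. The same holds with the spins or the two sites exchanged.

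We can then evaluate $c_\downarrow(v_y)c_\uparrow(v_x)=-c_\uparrow(v_x)c_\downarrow(v_y)$ in both orders using (5):

$$u\,(v_x,v_y)_g\,\Delta_x\approx c_\downarrow(v_y)c_\uparrow(v_x)\approx u\,(v_x,v_y)_g\,\Delta_y .$$

So $\Delta_x\approx\Delta_y$ for neighbours, and summing along a path proves the first bound. The second follows from $c_{x\sigma}\Delta_0=c_{x\sigma}(\Delta_0-\Delta_x)$. The third follows from the second and the decay of $\varphi$.

For the fourth, write $c_{x\sigma}=\sum_y(g+a)(x-y)\,c_\sigma(v_y)$, apply (5), and replace each $\Delta_y$ by $\Delta_0$. The last two bounds follow on multiplying the fourth by $c_j$ and then by $c_l$. ∎

We next pass to observables. Consider operators $F=\sum_{L\ge1}F_L$, where $F_L$ is supported in $\Lambda_L$, conserves $N_\uparrow$ and $N_\downarrow$, and annihilates the vacuum. Let $|F|_\kappa$ be the infimum of $\sum_LL^\kappa\|F_L\|$ over such decompositions. Although $\Phi$ is not normalizable, $F_L\Phi$ decays exponentially, so $\langle F\rangle_\Phi=\langle\Phi,F\Phi\rangle$ is well defined.

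**Lemma 2.** *There is an integer $\kappa$ such that*

$$\Big|\langle F\rangle-\frac n2\langle F\rangle_\Phi\Big|\le C\,w\,|F|_\kappa .$$

*Proof.* First let $F$ be supported in $\Lambda_L$. An "error" will mean a term bounded by $Cw\|F\|$ times a fixed power of $L$.

Write $F$ as a sum of normal-ordered one-body and two-body terms, with coefficients bounded by $C\|F\|$, plus a remainder. The remainder vanishes unless $\Lambda_L$ contains at least three electrons. By Lemma 1 this has probability at most $CL^8w$, so the remainder contributes an error.

Each other term has the form $A_1^\dagger A_2$. Lemma 1 supplies approximations $A'_1,A'_2$ of the form $d^\dagger b$ or $\mathrm{const}\cdot b$, and

$$A_1^\dagger A_2=A_1^\dagger A_2'+A_1'^\dagger A_2-A_1'^\dagger A_2'+(A_1-A_1')^\dagger(A_2-A_2').$$

The last term gives an error, as does $\langle b^\dagger d_j^\dagger d_ib\rangle$. Let $\widehat F$ be the pair creation operator with $\widehat F|0\rangle=F\Phi$. Up to errors we obtain

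$$\langle F\rangle=\langle\widehat Fb\rangle+\overline{\langle\widehat{F^\dagger}b\rangle}-\langle F\rangle_\Phi\langle b^\dagger b\rangle .\tag{6}$$

Let $b_y$ be the translate of $b$. By translation and inversion symmetry $\langle b^\dagger b_y\rangle$ is real, so

$$\langle b^\dagger(b_y-b)\rangle=-\tfrac12\|b_y-b\|_*^2=O(|y|^2w).$$

Together with Lemma 1, this gives

$$\langle c^\dagger_{y+r\uparrow}c^\dagger_{y\downarrow}b\rangle=\langle c^\dagger_{r\uparrow}c^\dagger_{0\downarrow}b_{-y}\rangle=\langle c^\dagger_{r\uparrow}c^\dagger_{0\downarrow}b\rangle+O\big((1+|r|+|y|)^2w\big).$$

Up to an error, therefore,

$$\langle\widehat Fb\rangle=\sum_r(F\Phi)^0(r)\,\langle c^\dagger_{r\uparrow}c^\dagger_{0\downarrow}b\rangle,\tag{7}$$

where $(F\Phi)^0(r)=\sum_y(F\Phi)(y+r,y)$ is the zero-momentum component. By linearity, (6) and (7) extend to all $F$, with errors $Cw|F|_{\kappa_0}$ for a fixed $\kappa_0$.

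We now use stationarity. Choose a real even Schwartz function $\chi$ with integral one and with Fourier transform supported in $(-E_b,E_b)$. Put $\bar F=\int\chi(t)\tau_t(F)\,dt$. This has the same expectations as $F$ in the equilibrium state and in $\Phi$. By (2), $|\bar F|_{\kappa_0}\le C|F|_{\kappa_0+1}$.

Since $\tau_t(F)\Phi=e^{iKt}F\Phi$, the two-body gap gives $(\bar F\Phi)^0=\langle F\rangle_\Phi\,\varphi$. The same holds for the adjoint. Applying (6) and (7) to $\bar F$, we find

$$\langle F\rangle=\nu\,\langle F\rangle_\Phi+O(w|F|_{\kappa_0+1}),$$

with a number $\nu$ independent of $F$. The choice $F=n_{0\uparrow}$ shows that $\nu=n/2+O(w)$. ∎

### The Green's function

Let $j_x=n_{x\downarrow}c_{x\uparrow}$. Then $j_x\Phi=\sqrt Z\,c^\dagger_{x\downarrow}|0\rangle$, while $j_x^\dagger\Phi$ is a three-electron vector of squared norm $1-Z$. Define a positive measure $\rho_k$, of mass $1-Z$, by

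$$\int e^{-i\omega t}\rho_k(d\omega)=\sum_xe^{-ikx}\langle j_x^\dagger\Phi,e^{-iKt}j_0^\dagger\Phi\rangle .$$

It is a spectral measure of the three-body operator $K$ at total momentum $k$.

**Theorem 1.** *There is an integer $m$ such that, for every $u>0$, every equilibrium state of small density, every $k$ and every $f$ in the Sobolev space $H^m(\mathbb R)$,*

$$\Big|\int f(\omega)(\omega-\xi_k)^2A_k(d\omega)-\frac{nu^2}2\Big[Zf(-\xi_k)+\int f\,d\rho_k\Big]\Big|\le Cn\theta\,\|f\|_{H^m}.\tag{8}$$

*In particular, for fixed non-real $z$, the self-energy is*

$$\Sigma(k,z)=\frac n2\Big[-u+\frac{u^2Z}{z+\xi_k}+u^2\int\frac{\rho_k(d\omega)}{z-\omega}\Big]+O(n\theta).\tag{9}$$

*Proof.* We have $[c_{k\uparrow},K]=\xi_kc_{k\uparrow}-uj_k$. By stationarity, the Fourier transform of $(\omega-\xi_k)^2A_k(d\omega)$ is therefore $u^2\langle F(t)\rangle$, where

$$F(t)=\sum_xe^{-ikx}\{\tau_t(j_x),j_0^\dagger\}.$$

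Both $j_x$ and $j_x^\dagger$ annihilate the vacuum. Expand $\tau_t(j_x)$ over boxes centred at $x$. Only boxes containing the origin contribute to the anticommutator, so (2) bounds $|F(t)|_\kappa$ by a polynomial in $|t|$. Moreover,

$$\langle F(t)\rangle_\Phi=Ze^{i\xi_kt}+\int e^{-i\omega t}\rho_k(d\omega).$$

Lemma 2, Eq. (4) and integration against the Fourier transform of $f$ now give (8).

For (9), use the sum rule $\int(\omega-\xi_k)A_k(d\omega)=-un/2$ and the identity

$$\frac1{z-\omega}=\frac1{z-\xi_k}+\frac{\omega-\xi_k}{(z-\xi_k)^2}+\frac{(\omega-\xi_k)^2}{(z-\xi_k)^2(z-\omega)} .$$

Apply (8) to the last term and invert the resulting Green's function. ∎

The three-body term in (9) is determined by one integral equation, of Skorniakov–Ter-Martirosian type [14]. The resolvent identity gives $\int\rho_k(d\omega)/(z-\omega)=\langle\varphi,\Pi(1+u\Pi)^{-1}\varphi\rangle$, with

$$\Pi(p,p')=\delta(p-p')\int\frac{dp''}{z-\xi_p-\xi_{p''}-\xi_{k-p-p''}}-\frac1{z-\xi_p-\xi_{p'}-\xi_{k-p-p'}} .$$

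### The three-body threshold

**Theorem 2.** *For every $u>0$, two up electrons and one down electron satisfy $H\ge-E_b$. Consequently $\rho_k$ is supported in $[E_b/2,\infty)$ for every $k$.*

The bound is sharp, since a pair and a distant electron at rest approach it.

*Proof.* **Step 1: reduction to fixed imaginary time.** Write $H=H_0-u\Delta^\dagger\Delta$, where $(\Delta\psi)(x,z)=\langle0|c_{z\uparrow}\Delta_x|\psi\rangle$. By the Birman–Schwinger principle we need $u\Delta(H_0+E_b)^{-1}\Delta^\dagger\le1$.

For $s>0$ let $P(p)=e^{-s\varepsilon_p}$. Its Fourier transform $h(r)$ is a probability distribution on $\mathbb Z^2$. Put $B(q)=\int P(p)P(q-p)\,dp$ and $B=B(0)$. Equation (1) says $1/u=\int_0^\infty e^{-sE_b}B\,ds$. It therefore suffices to prove $\Delta e^{-sH_0}\Delta^\dagger\le B$ for each $s$.

This operator has kernel

$$h(x-x')\,\big[h(x-x')h(z-z')-h(x-z')h(z-x')\big].$$

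On functions $e^{iqx}\zeta(z-x)$ of total momentum $q$, the required inequality reads

$$\mathcal F:=\int\big[B-B(q-p)P(p)\big]|\zeta_p|^2dp+(M,SM)\ge0 .\tag{10}$$

Here $M=h*\zeta$, the scalar product is that of $L^2(h)$, and $(SM)(r)=e^{iqr}M(-r)$ is a unitary involution.

**Step 2: Bessel estimates.** Put $\lambda=4s$, so that $P=e^{-\lambda(1-\gamma)}$. A tilde will denote evaluation at $q-p$, and $\mathsf Ef=B^{-1}\int P^2f\,dp$. For $R(z)=I_1(z)/I_0(z)$ we use Amos's bounds [15]

$$\frac z{1+\sqrt{1+z^2}}\le R(z)\le\frac z{\sqrt{z^2+4}},\tag{11}$$

and we abbreviate $R=R(\lambda)$.

We have $B(q)=\prod_ie^{-\lambda}I_0(\lambda\cos\frac{q_i}2)$. The product formula for $I_0$ shows that $\ln I_0(\lambda\sqrt v)$ is concave in $v$. Its tangent at $v=1$, together with the lower bound in (11), gives

$$B(q)\le B\,P(q)^{R/2},\qquad \mathsf E\gamma^2=\tfrac12\big(1-R/\lambda+R^2\big)\le\tfrac14(1+3R^2).\tag{12}$$

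Define $\alpha=\frac12(1-e^{-\lambda})$ for $\lambda\le\frac12$, and $\alpha=\frac15$ for $\lambda>\frac12$. We claim that

$$\alpha\le\tfrac34\,\mathsf E(1-P),\qquad \alpha\le\mathsf E(\gamma P).\tag{13}$$

Indeed,

$$\mathsf EP=\exp\Big[-2\int_\lambda^{3\lambda/2}(1-R(z))\,dz\Big],\qquad \mathsf E(\gamma P)=R(\tfrac32\lambda)\,\mathsf EP .$$

From $R(z)\le z/2$ we get $\mathsf EP\le e^{-\lambda+5\lambda^2/8}$. Comparison of power series gives $I_1(\frac32\lambda)\ge\frac34\lambda I_0(\lambda)$, and hence $\mathsf E(\gamma P)\ge\frac34\lambda e^{-\lambda}$. There are three ranges.

- For $\lambda\le\frac12$, use $1-e^{-11\lambda/16}\ge\frac{11}{16}(1-e^{-\lambda})$ and $e^\lambda-1\le\frac32\lambda$.
- For $\frac12\le\lambda\le1$, the two bounds give $\mathsf EP<0.71$ and $\mathsf E(\gamma P)>0.22$.
- For $\lambda\ge1$, use $\frac1{2z}\le1-R(z)\le\frac1z$ on $z\ge1$. These give $\frac49\le\mathsf EP\le\frac23$, while $R(\frac32\lambda)>\frac12$.

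In the last item, the upper bound on $1-R$ follows from (11). The lower bound holds at $z=1$ by (11). It persists because $R'=1-R/z-R^2$ equals $1/(4z^2)<1/(2z^2)$ wherever $R=1-1/(2z)$.

**Step 3: a variance inequality.** With $\operatorname{Var}M=(M,M)-|(1,M)|^2$, we show that

$$\operatorname{Var}M\le(1-\alpha)\,B\int(1-P)|\zeta_p|^2dp .\tag{14}$$

Both sides are invariant under the quarter turn $p\mapsto p^\perp$, so we may take $\zeta$ in one of its four eigenspaces. Then $M(r)=\int P\zeta_p\chi_p(r)\,dp$, where

$$\chi_p=\tfrac12(\cos p\cdot r\pm\cos p^\perp\!\cdot r)\quad\text{or}\quad\chi_p=\tfrac i2(\sin p\cdot r\pm i\sin p^\perp\!\cdot r).$$

By the triangle and Cauchy–Schwarz inequalities, it suffices to show that $\mathsf E[\operatorname{Var}\chi_p/(1-P)]\le1-\alpha$.

Put $y=s\varepsilon_p$ and

$$a_1=s\varepsilon_{2p}=\lambda(2-\cos^2p_1-\cos^2p_2),\qquad a_2=s\varepsilon_{p\pm p^\perp}=\lambda(1-\cos p_1\cos p_2).$$

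Then $a_1\le2a_2\le4y$ and $a_1/4+a_2/2=(1+\gamma)y$.

In the two sine sectors,

$$\operatorname{Var}\chi_p=\tfrac14(1-e^{-a_1})\le\tfrac14(1-P^4)\le\tfrac14(1-P)(1+3P).$$

In the cosine sector with the plus sign, the mean of $\chi_p$ is $P$. Concavity of $1-e^{-a}$ gives

$$
\begin{aligned}
1-(\chi_p,\chi_p)&=\frac{1-e^{-a_1}}4+\frac{1-e^{-a_2}}2\ \ge\ \frac{a_1}4\,\frac{1-P^4}{4y}+\frac{a_2}2\,\frac{1-P^2}{2y}\\
&\ge\frac{1+\gamma}2\Big[\frac{1-P^4}4+\frac{1-P^2}2\Big]\ \ge\ (1+\gamma)P(1-P).
\end{aligned}
$$

The second inequality holds because $a_2/2\ge a_1/4$ and $\frac12(1-P^2)\ge\frac14(1-P^4)$. The third reduces to $(1-P)^2(3+P)\ge0$. Thus $\operatorname{Var}\chi_p\le(1-P)(1-\gamma P)$.

With the minus sign, the mean vanishes and $(\chi_p,\chi_p)$ is smaller by $e^{-a_2}\ge P^2$, so the same bound holds. Now (13) proves (14).

**Step 4: a rank-one remainder.** Let $M_\pm$ be the components of $M$ with $S=\pm1$. Then

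$$\operatorname{Var}M+(M,SM)=2(M_+,M_+)-|(1,M)|^2\ge-2|(1,M_-)|^2,$$

and $(1,M_-)=\frac12\int P(P-\tilde P)\zeta_p\,dp$. Using (12) and (14), we obtain

$$\mathcal F\ge\int D\,|\zeta_p|^2dp-\frac12\Big|\int P(P-\tilde P)\zeta_p\,dp\Big|^2,\qquad D=B\big[\alpha(1-P)+P(1-\tilde P^{R/2})\big].$$

It remains to prove that $J:=\int P^2(P-\tilde P)^2D^{-1}dp\le2$.

Introduce

$$G=\frac{P-e^{-\lambda}}{1-e^{-\lambda}}=\sqrt P\;\frac{\sinh(\lambda\gamma/2)}{\sinh(\lambda/2)} .$$

Then $G^2\le P\gamma^2$ and $P-\tilde P=(1-\tilde P)G-(1-P)\tilde G$. The inequality $(a+b)^2/(c+d)\le a^2/c+b^2/d$ gives $J\le J_1+J_2$, where

$$J_1=\frac1{\alpha B}\int P^2(1-P)\,\tilde G^2\,dp,\qquad J_2=\mathsf E\Big[\gamma^2\frac{(1-\tilde P)^2}{1-\tilde P^{R/2}}\Big].$$

Below we use $\int\gamma^2dp=\frac14$, and the fact that $p\mapsto p+(\pi,\pi)$ reverses the signs of both $\gamma$ and $\tilde\gamma$.

**Step 5: the case $\lambda\le\frac12$.** Jensen's inequality for the probability measure $4\gamma^2dp$ gives

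$$\mathsf E(\gamma^2\tilde P)\ge\frac{e^{-\lambda}}{4I_0(\lambda)^2}\ge\tfrac14e^{-\lambda-\lambda^2/2}\ge\tfrac14(1-\lambda).$$

Since $1-\tilde P^{R/2}\ge\frac R2(1-\tilde P)$, Eqs. (11) and (12) yield

$$J_2\le\frac{3R^2+\lambda}{2R}\le\frac{3\lambda}4+\frac{1+\sqrt{1+\lambda^2}}2<1.44 .$$

The function $\psi(y)=e^{-2y}(1-e^{-y})$ is concave up to its maximum $\frac4{27}$, attained at $y=\ln\frac32$. Let $\hat\psi$ be the concave majorant that stays constant from there on. Under the measure $4\tilde\gamma^2dp$, the mean of $y$ is $\lambda$. Jensen's inequality, $B\ge e^{-2\lambda}$ and $\psi(\frac12)>0.144$ give

$$J_1\le\frac{\hat\psi(\lambda)}{4\alpha B}\le\frac{\hat\psi(\lambda)}{2\psi(\lambda)}<0.52 .$$

Hence $J<2$.

**Step 6: the case $\lambda>\frac12$.** By concavity in the exponent, $1-\tilde P^{R/2}\ge R\,(1-\tilde P^{1/2})$. Also $(1-v)(1+v)^2\le\frac{32}{27}$ on $[0,1]$. Therefore

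$$J_2\le\tfrac8{27}\big(1/R+3R\big),\qquad J_1\le\tfrac{20}{27}\,B^{-1}\!\int G^2dp .$$

The last factor satisfies

$$B^{-1}\!\int G^2dp\le\min\big(\tfrac14e^\lambda,\ 1+e^{-2\lambda}\big)\le\tfrac{17}{16}.$$

For the first bound, note that $\int G^2\le\int P\gamma^2\le\frac14e^{-\lambda}\cosh\lambda$. On the other hand $B=e^{-2\lambda}\int\cosh(2\lambda\gamma)\ge e^{-2\lambda}\cosh\lambda$, by convexity in $\gamma^2$.

For the second, pair $\gamma>0$ with $-\gamma$ and put $v=e^{-\lambda\gamma}\in[e^{-\lambda},1]$. The two values of $G^2$ add up to

$$P^2\,\frac{(1-v)^2(1+v^2)}{(1-e^{-\lambda})^2}\le P^2(1+e^{-2\lambda}),$$

because the numerator decreases with $v$.

If $\lambda\le1$, then $R>0.236$ by (11), so $J_2<1.47$ and $J_1\le5e/27<0.51$. If $\lambda\ge1$, then $\frac13<R<1$, so $J_2<1.19$ and $J_1<0.79$. In both cases $J<2$, which proves (10).

Finally, $K=H+\frac32E_b\ge\frac12E_b$ on this sector. The bound holds at every total momentum, since the fibre operators depend continuously on it. ∎

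## (c) Excitation spectrum

We now apply (8) to smooth approximations of indicator functions, divided by $(\omega-\xi_k)^2$. Fix $0<\delta<E_b/2$. The error terms below depend on $u$ and $\delta$ and are uniform in $k$. They are $O(n^2)$ in the ground state and $O(n^2\ln\frac1n)$ at temperatures of order $n$.

**(i) The hole branch.** The weight within $\delta$ of $\omega=-\xi_k$ is

$$\frac n2\,\varphi_k^2+O(n\theta)=\frac{nu^2Z}{8\xi_k^2}+O(n\theta).$$

All other negative frequencies together carry weight $O(n\theta)$.

The first self-energy of Ref. [2] has the same pole as (9), with coefficient $U^2n_d$, where $n_d$ is the double occupancy. Their density equation makes $n_d$ approach $n/2$ at low temperature. Lemma 2 shows that in fact $n_d=Zn/2+O(n\theta)$. Only the fraction $Z$ of the second moment $u^2n/2$ belongs to the hole branch. The remaining fraction $1-Z$ lies at positive frequency, in the three-body term.

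**(ii) The fermionic branch.** By the second-moment sum rule, the weight farther than $\delta$ from $\omega=\xi_k$ is at most $u^2n/(2\delta^2)$. At positive frequencies outside this window, and in the sense of (8),

$$A_k(d\omega)=\frac{nu^2}2\,\frac{\rho_k(d\omega)}{(\omega-\xi_k)^2}+O(n\theta).$$

This includes the wings of the line and the processes in which the added electron breaks a pair.

**(iii) The $\eta$-resonance.** An $\eta$-pair [16] has momentum $Q=(\pi,\pi)$ and energy $H=8-u$. As $n\to0$, the third branch of Ref. [2] lies at

$$\omega_\eta(k)=8-u+E_b+\xi_{k-Q}.$$

We claim that, for each $k$, the measure $\rho_k$ has no atom there unless $u$ belongs to a countable set.

An atom would require a normalizable three-body eigenvector $\psi_u$ at momentum $k$ with

$$(H_0-8-\varepsilon_{k-Q})\,\psi_u=-u\,(1-\Delta^\dagger\Delta)\,\psi_u .$$

In this sector $\Delta^\dagger\Delta$ is a projection, and the operator on the left does not depend on $u$. Taking scalar products shows that the vectors $(1-\Delta^\dagger\Delta)\psi_u$ are orthogonal for different $u$. They are nonzero, because $H_0$ at fixed momentum is multiplication by a nonconstant analytic function and so has no eigenvalues. Separability of the Hilbert space proves the claim.

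Outside this countable set, and whenever $\omega_\eta(k)\ne\xi_k$, Theorem 1 gives

$$\lim_{\delta\to0}\ \limsup_{\theta\to0}\ \frac1n\,A_k\big([\omega_\eta-\delta,\omega_\eta+\delta]\big)=0 .$$

Thus the $\eta$-resonance gives no sharp branch with weight of order $n$.

Finally, Theorems 1 and 2 together locate the gap:

$$A_k\big([-\tfrac12E_b+\delta,\ \tfrac12E_b-\delta]\big)\le C_\delta\,n\theta\qquad\text{for all }k\text{ and all }U<0 .$$

By (i) and (ii), both edges are reached at $k=0$, so the interval cannot be enlarged. Compared with Ref. [8], this covers every coupling and gives the exact edge. On the other hand, it bounds the residual weight by $O(n^2)$ at $T=0$ without showing that it vanishes.

The results have three further limits. We have not estimated the constants, so we make no quantitative claim at $n=0.1$. We do not resolve the line shapes on frequency scales of order $n$. Nor do we exclude three-body bound states at energies above $E_b/2$, which would appear as atoms of $\rho_k$.

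In summary, the self-energy of the attractive Hubbard model on the square lattice is given by Eq. (9) to first order in the density, with a proved remainder, at every coupling. Since no trimer lies below the pair-plus-electron threshold, the one-electron gap at this order is exactly $E_b$.

## References

[1] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[2] M. Yu. Kagan, R. Frésard, M. Capezzali and H. Beck, Phys. Rev. B **57**, 5995 (1998).

[3] P. E. Kornilovitch and B. Kyung, arXiv:cond-mat/9808107.

[4] M. Barth and J. Hofmann, arXiv:1309.6573.

[5] M. Sun and X. Leyronas, arXiv:1506.07334.

[6] X. Leyronas and R. Combescot, Phys. Rev. Lett. **99**, 170402 (2007).

[7] Y. Goto, arXiv:2612.22150.

[8] T. Grover, arXiv:2612.19847.

[9] D. C. Mattis and S. Rudin, Phys. Rev. Lett. **52**, 755 (1984); see also S. Rudin, Phys. Rev. A **31**, 3441 (1985).

[10] G. Orso, E. Burovski and T. Jolicoeur, arXiv:1010.3105; G. Orso and M. Singh, arXiv:2112.10188.

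[11] M. V. Dolgopolov, arXiv:2609.33576; J. Abdullaev, A. Eshniyozov and M. Dolgopolov, arXiv:2610.37142.

[12] S. Becker, A. Michelangeli and A. Ottolini, arXiv:1712.10209.

[13] B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[14] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[15] D. E. Amos, Math. Comp. **28**, 239 (1974).

[16] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).
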